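\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip}

\title{Exterior Serrin Rigidity for All\\ Caffarelli--Nirenberg--Spruck Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

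\begin{document}
\maketitle

\begin{abstract}
We study the exterior overdetermined problem for
\[
\lambda(D^2u)\in\partial\Gamma\quad\text{in }\R^n\setminus\overline\Omega,
\]
where $\Gamma$ is any convex symmetric cone containing the positive cone. We prove that, unless this is the homogeneous Monge--Amp\`ere equation, a locally $C^{1,1}$ solution with constant Dirichlet and Neumann data and with the growth of the fundamental solution exists only outside a ball. No convexity, star-shapedness or connectedness of $\Omega$ is assumed. The operator need not be differentiable, uniformly elliptic or of divergence form. In particular the theorem applies to the truncated Laplacians, for which the strong maximum principle fails.

The proof has two parts. A differential inequality for the Hessian shows that the level sets of every exterior potential approach concentric spheres at infinity. A two-point maximum principle then carries this symmetry back to $\partial\Omega$, without Hopf's lemma, Serrin's corner lemma or integral identities. For nonconvex cones the conclusion can fail.
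\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the overdetermined problem for
\begin{equation}\label{eq:main}
\lambda(D^2u)\in\partial\Gamma\quad\text{in }E:=\R^n\setminus\overline\Omega,\qquad n\ge2 .
\end{equation}
Here $\lambda(X)=(\lambda_1\le\dots\le\lambda_n)$ denotes the eigenvalues of a symmetric matrix $X$, and $\Gamma\subsetneq\R^n$ is an open convex cone that is invariant under permutations and contains
\[
\Gamma_n=\{\lambda:\lambda_i>0\text{ for all }i\}.
\]
These are the cones of Caffarelli, Nirenberg and Spruck \cite{CNS}. There is a unique $q\ge0$ with $(-q,1,\dots,1)\in\partial\Gamma$; the number $q+1$ is the Riesz characteristic of Harvey and Lawson \cite{HL3}. One has $q=0$ only for $\Gamma=\Gamma_n$. The fundamental solution of \eqref{eq:main} is $\Phi(|x|)$, where
\[
\Phi(r)=\frac{r^{1-q}-1}{1-q}\quad(q\ne1),\qquad \Phi(r)=\log r\quad(q=1).
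\]
At infinity it is bounded if $q>1$, logarithmic if $q=1$, and grows like a power if $q<1$. The basic examples are:
\begin{enumerate}[label=(\alph*)]
\item the $k$-Hessian equation $\sigma_k(D^2u)=0$ on its admissible branch, with $q=(n-k)/k$;
\item the truncated Laplace equation $\lambda_1+\dots+\lambda_p=0$, with $q=p-1$;
\item Pucci's minimal equation with ellipticity ratio $\Lambda$, with $q=(n-1)/\Lambda$.
\end{enumerate}

Serrin \cite{Serrin} proved that the torsion function of a bounded domain has constant normal derivative only if the domain is a ball. His proof uses moving planes. Weinberger \cite{Weinberger} found a second proof, based on a $P$-function and an integral identity. Both methods have been extended to fully nonlinear equations in bounded domains. Brandolini, Nitsch, Salani and Trombetti \cite{BNST} treated $\sigma_k$ by integral identities. Silvestre and Sirakov \cite{SS} applied moving planes to uniformly elliptic operators that are $C^1$ in the Hessian, and to some further cases. They also pointed out that Serrin's corner lemma fails for general nonlinear operators.

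In exterior domains, Reichel \cite{Reichel} proved rigidity for harmonic potentials by moving planes. For $p$-harmonic potentials see Garofalo and Sartori \cite{GS} and Poggesi \cite{Poggesi}. For the homogeneous $k$-Hessian equation, $C^{1,1}$ exterior solutions were constructed by Ma and Zhang \cite{MZ} and by Xiao \cite{Xiao}. Yin and Zhou \cite{YZ} obtained rigidity for convex domains when $2k<n$. The work closest to ours is that of Z.~Zhang \cite{Zhang}, who proved rigidity of $C^{1,1}$ solutions for every $2\le k<n$ when $\Omega$ is smooth, strictly star-shaped and strictly $(k-1)$-convex. That proof combines a sharp gradient bound with a different conservation law in each of the three regimes.

Neither method is available for a general cone. The integral method depends on the divergence structure of $\sigma_k$ and on the Newton--Maclaurin inequalities. The usual moving plane argument depends on the strong maximum principle, which fails for the truncated Laplacians \cite{BGI}. For $2\le p<n$, the operator in (b) is neither differentiable nor uniformly elliptic even near the Hessian of the fundamental solution. We show that rigidity nevertheless holds for every cone except $\Gamma_n$.

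Throughout, $\Omega$ is a nonempty bounded open set with $C^1$ boundary. It need not be connected.

\begin{definition}
A \emph{solution} of \eqref{eq:main} in an open set is a $C^{1,1}_{\rm loc}$ function that satisfies the equation almost everywhere. An \emph{exterior potential} of $\Omega$ is a function $u\in C(\overline E)$ that is a solution in $E$ and satisfies
\begin{equation}\label{eq:data}
u=0\ \text{ on }\partial\Omega,\qquad
\lim_{|x|\to\infty}\frac{u(x)}{\Phi(|x|)}=\cA\in(0,\infty).
\end{equation}
\end{definition}

After a constant is added to $u$, each of the three normalizations in \cite{Zhang} implies \eqref{eq:data}.

\begin{theorem}[Rigidity]\label{thm:rigidity}
Let $\Gamma\ne\Gamma_n$, and let $u\in C^1(\overline E)$ be an exterior potential of $\Omega$. If $|Du|=c>0$ on $\partial\Omega$, then for some $x_0\in\R^n$,
\[
\Omega=B_R(x_0),\qquad u(x)=cR\,\Phi\Bigl(\frac{|x-x_0|}{R}\Bigr),\qquad
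R=\begin{cases}\cA/c,&q\ge1,\\ (\cA/c)^{1/q},&0<q<1.\end{cases}
\]
\end{theorem}

The point $x_0$ is supplied by our second theorem, which does not use the Neumann condition.

\begin{theorem}[Center at infinity]\label{thm:center}
Let $\Gamma\ne\Gamma_n$, and let $u$ be an exterior potential of $\Omega$. Let $\delta>0$ satisfy
\begin{equation}\label{eq:delta}
\kappa:=(q+\delta)(1+\delta)<2q .
\end{equation}
Then there are $\fa>0$, $\fb\in\R$ and $x_0\in\R^n$ such that, as $|x|\to\infty$,
\[
u(x)=\fa\,\Phi(|x-x_0|)+\fb+O(|x|^{-q-\delta}),\qquad
Du(x)=\fa\,\frac{x-x_0}{|x-x_0|^{q+1}}+O(|x|^{-q-1-\delta}).
\]
\end{theorem}

Both assumptions on the cone are needed. If $\Gamma=\Gamma_n$, then the distance to any smooth convex body solves the overdetermined problem, as noted in \cite{Zhang}. Thus Theorem~\ref{thm:rigidity} determines exactly which convex cones are rigid. To see that convexity matters, let $n\ge3$, $q>0$, and let $d$ be the distance to a line segment. Almost everywhere, the extreme eigenvalues of $D^2\Phi(d)$ are $-qd^{-q-1}$ and $d^{-q-1}$. Hence $u=\Phi(d)$ is a $C^{1,1}$ solution of the degenerate elliptic equation
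\[
\lambda_1+q\lambda_n=0
\]
outside $\Omega=\{d<1\}$. It satisfies \eqref{eq:data} and $|Du|=1$ on $\partial\Omega$, although $\Omega$ is not a ball. We do not know whether the interior $C^{1,1}$ hypothesis, which is also made in \cite{Zhang}, can be dropped for all convex cones.

The proof treats the three regimes together and has two main ingredients. The first concerns the quantity
\[
Q=u_{rr}+q\,\lambda_n(D^2u),
\]
which vanishes for the fundamental solution. We show that $r^2Q$, with a lower-order correction, satisfies a differential inequality containing a damping term with coefficient $2q$. The decay rate of an infinitesimal translation corresponds to the smaller coefficient $q$. Hence $r^2Q$ decays faster than a translation, and to that order $u$ solves a linear uniformly elliptic equation, however degenerate \eqref{eq:main} may be. The second ingredient is a maximum principle for $u(y)-u(x)$, where $y$ is the mirror image of $x$ and the mirror is also varied. It makes every reflection inequality quantitatively strict as long as the mirror has not reached $x_0$.

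Several of the tools are classical. Using reflections to confine level sets to annuli of fixed width follows Chow and Gulliver \cite{CG}. Second differences along a symmetry group go back to Bedford and Taylor \cite{BT}; see also \cite{CNS}. For two-point maximum principles in general, see \cite{Andrews}.

Section~\ref{sec:prelim} contains the comparison principle, the first estimates at infinity and an approximation scheme. In Section~\ref{sec:center} we prove the Hessian estimate and Theorem~\ref{thm:center}. Theorem~\ref{thm:rigidity} is proved in Section~\ref{sec:rigidity}.

\section{Preliminaries}\label{sec:prelim}

From now on $\Gamma\ne\Gamma_n$. We write $K=\overline\Omega$, $r=|x|$, $\theta=x/r$, and
\[
|x\wedge p|^2=\sum_{i<j}(x_ip_j-x_jp_i)^2 .
\]

\subsection{The operator and its linearizations.}

The matrices with $\lambda(X)\in\overline\Gamma$ form a closed convex cone \cite{CNS}. Write $a:X=\tr(aX)$ and set
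\[
\cK=\{a=a^T:\ \tr a=1,\ \ a:X\ge0\text{ whenever }\lambda(X)\in\overline\Gamma\},\qquad
F(X)=\min_{a\in\cK}a:X .
\]
The set $\cK$ is compact, convex and invariant under orthogonal conjugation. It consists of nonnegative matrices and, by averaging, contains $I/n$. The function $F$ is concave and positively $1$-homogeneous, with $F(X+sI)=F(X)+s$. Equation \eqref{eq:main} reads $F(D^2u)=0$, and $F(X)\ge0$ implies $\tr X\ge0$.

Let $\|a\|$ denote the operator norm. The definition of $q$ says that $F(I-(1+q)\theta\otimes\theta)=0$, that is, $(1+q)\max_{\cK}\|a\|=1$. Therefore
\begin{equation}\label{eq:norm}
\frac1n\le\|a\|\le\frac1{1+q}\qquad(a\in\cK).
\end{equation}
If $q$ were zero, $\cK$ would contain all rank-one projections and $\Gamma$ would be $\Gamma_n$. So $q>0$.

Choose $a\in\cK$ with $(1+q)\,\theta\cdot a\theta=1$ and average it over the orthogonal maps that fix $\theta$. The result is a positive multiple of $\theta\otimes\theta+\frac q{n-1}(I-\theta\otimes\theta)$. Hence every solution satisfies
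\begin{equation}\label{eq:L0}
L_0u:=u_{rr}+\frac q{n-1}(\Delta u-u_{rr})\ge0\qquad\text{a.e.}
\end{equation}

\subsection{Comparison and reflection.}

A \emph{subsolution} is a continuous function $w$ with $F(D^2w)\ge0$ in the viscosity sense. Equivalently, $a:D^2w\ge0$ in distributions for every $a\in\cK$ \cite{HL2}. Subsolutions are preserved by maxima, averages, mollification, locally uniform limits, composition with similarities, multiplication by positive constants and addition of affine functions. The following form of the comparison principle is standard; compare \cite{HL1}.

\begin{lemma}\label{lem:comp}
Let $w$ be a subsolution and $u$ a solution in an open set $D$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $\eta>0$, the function $w-u+\eta|x|^2$ has no local maximum in $D$.
\item Suppose that $w,u\in C(\overline D)$ and $w\le u$ on $\partial D$. If $D$ is unbounded, suppose also that $\limsup w/\Phi\le\lim u/\Phi\in(0,\infty)$ at infinity. Then $w\le u$ in $D$.
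\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $z$ is a local maximum in (i). For a fine enough mollification $\widetilde w$ of $w$, the $C^{1,1}$ function $\widetilde w-u+\eta|x|^2-\frac\eta2|x-z|^2$ is larger at $z$ than on a small sphere about $z$. By Jensen's lemma \cite[Lemma~A.3]{CIL}, its Hessian is nonpositive on a set of positive measure. There $D^2u\ge D^2\widetilde w+\eta I$, so $F(D^2u)\ge\eta$, a contradiction.

For bounded $D$, (ii) follows by letting $\eta\to0$. For unbounded $D$, choose $C\ge0$ with $u+C\ge0$. Compare $w$ with the solution $u+\eta(u+C)$ on $D\cap B_R$ for large $R$, and let $\eta\to0$.
\end{proof}

Let $u$ be an exterior potential. Lemma~\ref{lem:comp} gives $u\ge0$. We extend $u$ by zero to $K$. The extension is a subsolution in $\R^n$, because a test function touching it from above at a point of $K$ has a local minimum there.

For a unit vector $e$ and $\ell\in\R$, put $x^\ell=x-2(x\cdot e-\ell)e$, and consider the property
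\begin{equation}\tag{$\mathrm R_\ell$}\label{eq:R}
u(x^\ell)\le u(x)\qquad\text{whenever }x\cdot e\ge\ell .
\end{equation}

\begin{lemma}\label{lem:reflect}
If $x^\ell\in K$ for every $x\in K$ with $x\cdot e>\ell$, then \eqref{eq:R} holds.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:comp}(ii) to $w(x)=u(x^\ell)$ on $E\cap\{x\cdot e>\ell\}$.
\end{proof}

\subsection{First estimates at infinity.}

Place the origin in $\Omega$, with $B_{r_0}\subset\Omega\subset B_\rho$. Let $\mathcal S$ be the set of matrices $S=tI+W$ with $|t|\le1$, $W^T=-W$ and $\|W\|\le1$. Each $e^{sS}$ is a similarity with ratio $e^{st}$. Any unit vector $\theta$ is mapped to any unit vector $\tau$ by some $S\in\mathcal S$: take
\begin{equation}\label{eq:S}
t=\tau\cdot\theta,\qquad \omega=\theta-t\tau,\qquad Wy=(\omega\cdot y)\tau-(\tau\cdot y)\omega .
\end{equation}

\begin{proposition}\label{prop:first}
There are $\fa>0$, $\fb\in\R$ and $R_0,C>1$ such that, for $r\ge R_0$,
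\begin{equation}\label{eq:first}
|u-\fa\Phi(r)-\fb|\le Cr^{-q},\qquad
|Du-\fa r^{-q}\theta|\le Cr^{-q-1/2},\qquad
|x\wedge Du|\le Cr^{-q}.
\end{equation}
Moreover, put $Z(u)=\fa+(1-q)(u-\fb)$. For $r\ge R_0$, $S\in\mathcal S$ and small $|s|$, the function $Z(u)$ is comparable to $r^{1-q}$, and
\begin{equation}\label{eq:diff}
\begin{aligned}
u(e^{sS}x)&\le u(x)+C|s|\,Z(u(x)),\\
\tfrac12\bigl[u(e^{sS}x)+u(e^{-sS}x)\bigr]&\le u(x)+Cs^2Z(u(x)).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reflect}, \eqref{eq:R} holds for all $e$ and all $\ell\ge\rho$. If $|x|\ge|y|+2\rho$, the hyperplane bisecting $x$ and $y$ has
\[
\ell=\frac{|x|^2-|y|^2}{2|x-y|}\ge\rho .
\]
Hence the minimum $m(r)$ and the maximum $M(r)$ of $u$ on $\partial B_r$ satisfy
\begin{equation}\label{eq:Mm}
M(r)\le m(r+2\rho).
\end{equation}

Put $U_s=\cA\Phi+s$ if $q\le1$, and $U_s=\cA\Phi+sr^{1-q}$ if $q>1$. For $R>\rho$ define $s_\pm(R)$ by $U_{s_-}(R)=m(R)$ and $U_{s_+}(R)=M(R)$. When $q>1$, comparison gives
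\[
u\le\cA\Phi(r/r_0)<\frac{\cA}{q-1}\qquad\text{in }E.
\]
So in all cases, for $s_-\le s\le s_+$, the function $U_s$ is a positive multiple of $\Phi$ plus a constant, and hence a solution. By comparison, $U_{s_-(R)}\le u\le U_{s_+(R)}$ outside $B_R$. The intervals $[s_-(R),s_+(R)]$ are therefore nested. Choose $s$ in all of them and write $U=U_s=\fa\Phi+\fb$. Then $m\le U\le M$, and \eqref{eq:Mm} gives
\[
U(r-2\rho)\le u(x)\le U(r+2\rho)\qquad(r>3\rho).
\]
This proves the first bound in \eqref{eq:first}. It also gives $Z(u)=\fa r^{1-q}+O(r^{-q})$. Fix $R_0$ so that $Z(u)\ge\frac12\fa r^{1-q}$ for $r\ge R_0$.

If $C$ is large, \eqref{eq:diff} holds on $\partial B_{R_0}$, since $u$ is $C^{1,1}$ near this sphere. For each small $s\ne0$ it also holds near infinity, by the first bound in \eqref{eq:first} and the identity
\[
\Phi(e^{st}r)-\Phi(r)=r^{1-q}\Phi(e^{st})=r^{1-q}\bigl(st+O(s^2)\bigr).
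\]
The left sides of \eqref{eq:diff} are subsolutions. For small $|s|$ the right sides are increasing affine functions of $u$, and hence solutions. Comparison on large annuli proves \eqref{eq:diff}.

Letting $s\to0$ gives, almost everywhere,
\[
|Sx\cdot Du|\le Cr^{1-q},\qquad D^2u(Sx,Sx)+S^2x\cdot Du\le Cr^{1-q}.
\]
By \eqref{eq:S} and $\Delta u\ge0$, it follows that
\begin{equation}\label{eq:crude}
|Du|\le Cr^{-q},\qquad |D^2u|\le Cr^{-q-1}.
\end{equation}
Taylor's formula for $u-U$ with step $r^{1/2}$ now yields the second bound in \eqref{eq:first}, after enlarging $R_0$.

Finally, let $\tau\perp\theta$ be a unit vector. The vectors $e=(\rho/r)\theta\pm(1-\rho^2/r^2)^{1/2}\tau$ satisfy $x\cdot e=\rho$, so $(\mathrm R_\rho)$ gives $\partial_eu(x)\ge0$. Thus $|\partial_\tau u|\le Cu_r/r$, which is the third bound.
\end{proof}

By \eqref{eq:first}, $r|Du|/u\to\max\{1-q,0\}$. We enlarge $R_0$ so that, for $r\ge R_0$,
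\begin{equation}\label{eq:R0}
r|Du|<u,\qquad u_r>\tfrac12\fa r^{-q}.
\end{equation}

\subsection{Uniformly elliptic approximations.}

Write $F(X)=\frac1n\tr X-N(X^\circ)$, where $X^\circ$ is the trace-free part of $X$ and $N$ is the support function of $I/n-\cK$. If $N=0$, put $F_\eps=F$ and $\cK_\eps=\cK$. Otherwise $N(X^\circ)>0$ for $X^\circ\ne0$, because $O(n)$ acts irreducibly on trace-free symmetric matrices. By smoothing \cite[Section~3.4]{Schneider} and averaging over $O(n)$, we find invariant support functions $N_\eps$, smooth away from $0$, with
\[
(1-2\eps)N\le N_\eps\le(1-\eps)N .
\]
Then
\[
F_\eps(X):=\tfrac1n\tr X-N_\eps(X^\circ)=\min_{a\in\cK_\eps}a:X,\qquad
\cK_\eps\subset(1-\eps)\cK+\eps I/n\subset\cK ,
\]
with $\cK_\eps$ compact and convex. The operator $F_\eps$ is concave, homogeneous, invariant and uniformly elliptic. It is smooth near each of its nonzero zeros. Moreover $F\le F_\eps\le\frac1n\tr$, and $F_\eps\to F$ locally uniformly.

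\begin{proposition}\label{prop:approx}
Let $R>16R_0$ and $A_R=\{4R_0\le r\le R/2\}$. For $\eps$ small depending on $R$, there is a $C^2$ solution $v=v_\eps\ge u$ of $F_\eps(D^2v)=0$ near $A_R$ such that $v_\eps\to u$ in $C^1(A_R)$ and
\begin{equation}\label{eq:v}
v_r\ge\tfrac12\fa r^{-q},\qquad r|Dv|\le v,\qquad
|x\wedge Dv|\le Cr^{-q},\qquad |D^2v|\le Cr^{-q-1}
\end{equation}
on $A_R$. The constant $C$ is independent of $R$ and $\eps$. The function $v$ is smooth near every point where $D^2v\ne0$.
\end{proposition}

\begin{proof}
Fix a smooth function $\chi$ that vanishes on $(0,1]$, is positive on $(1,\infty)$ and equals $1$ on $[2,\infty)$. Put
\[
\psi=u+c_0\,r^{1-q}\chi\Bigl(\frac r{2R_0}\Bigr)\chi\Bigl(\frac Rr\Bigr).
\]
For a small $c_0>0$ independent of $R$, the function $Z(\psi)$ is comparable to $r^{1-q}$ on $\{r\ge R_0\}$. Hence $\psi$ satisfies \eqref{eq:diff} with a constant independent of $R$.

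Let $v$ be the supremum of all subsolutions of $F_\eps=0$ in $\R^n$ that lie below $\psi$. Then $u\le v\le\psi$, so $v=u=\psi$ outside $\{2R_0<r<R\}$. The function $\psi$ is uniformly continuous, and translating the competitors shows that $v$ has the same modulus of continuity. By Perron's argument \cite[Section~4]{CIL}, $v$ is a subsolution everywhere and a viscosity solution in $\{v<\psi\}$. It is $C^{2,\alpha}$ there by the Evans--Krylov theorem \cite[Theorem~6.6]{CC}, and it is smooth where $D^2v\ne0$ by Schauder theory.

We claim that $v$ inherits \eqref{eq:diff} from $\psi$. Let $\varphi(y)=y+Cs^2Z(y)$, which is affine and increasing, and set
\[
w(x)=\varphi^{-1}\Bigl(\tfrac12\bigl[v(e^{sS}x)+v(e^{-sS}x)\bigr]\Bigr).
\]
Then $w$ is a subsolution of $F_\eps=0$, and $w\le\psi$ for $r\ge R_0$. Since $\psi=v$ for $r\le2R_0$, the function equal to $\max\{v,w\}$ for $r>R_0$ and to $v$ elsewhere is a competitor. Hence $w\le v$ for $r\ge R_0$. The first inequality in \eqref{eq:diff} follows in the same way. As before, $v$ then satisfies \eqref{eq:crude} in $\{v<\psi\}$.

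Any uniform limit of the $v_\eps$ as $\eps\to0$ is a subsolution of $F=0$ and equals $u$ outside $\{2R_0<r<R\}$. By Lemma~\ref{lem:comp} it is at most $u$, and so it equals $u$. Thus $v_\eps<\psi$ on a fixed neighborhood of $A_R$ for small $\eps$, and \eqref{eq:crude} gives convergence in $C^1(A_R)$. The remaining bounds follow from \eqref{eq:first} and \eqref{eq:R0}.
\end{proof}

\section{Hessian estimate and the center at infinity}\label{sec:center}

\subsection{A damped differential inequality.}

Let $v$ be as in Proposition~\ref{prop:approx}. Constants in this section do not depend on $R$ or $\eps$. Put
\[
Q=v_{rr}+q\,\lambda_n(D^2v),\qquad f=r^2Q+C_0\,r^{q-1}|x\wedge Dv|^2 .
\]

\begin{lemma}\label{lem:damping}
There are constants $C_0$ and $C$ with the following property. Let $z$ be an interior point of $A_R$ with $X:=D^2v(z)\ne0$, and put
\[
a=DF_\eps(X)\in\cK,\qquad L=a^{ij}\partial_{ij}.
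\]
Then there is a smooth function $\widetilde f\le f$ near $z$, with $\widetilde f(z)=f(z)$, such that
\begin{equation}\label{eq:damping}
L\widetilde f\ge2q\|a\|\,Q-Cr^{-q-3}\qquad\text{at }z .
\end{equation}
\end{lemma}

\begin{proof}
All derivatives below are evaluated at $z=r\theta$. By homogeneity $a:X=0$, so $\lambda_1\le0\le\lambda_n$. By invariance and concavity of $F_\eps$, the matrices $a$ and $X$ have a common orthonormal eigenbasis, and their eigenvalues are oppositely ordered. We may therefore choose orthogonal unit vectors $e_1,\tau$ with
\[
Xe_1=\lambda_1e_1,\qquad ae_1=\|a\|e_1,\qquad X\tau=\lambda_n\tau .
\]

\step{Step 1: differentiation along similarities.}

Let $g_s$ be a one-parameter group of similarities generated by a vector field $V$. Then
\[
a:D^2(v\circ g_s)\ge F_\eps\bigl(D^2(v\circ g_s)\bigr)=0,
\]
with equality at $s=0$. Therefore
\begin{equation}\label{eq:jacobi}
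L(Vv)=0,\qquad L(V^2v)\ge0 .
\end{equation}
Take $V(x)=Sx$ with $S=tI+W\in\mathcal S$, so that $V^2v=D^2v(Sx,Sx)+S^2x\cdot Dv$. Since $L(Dv)=0$, and since $aX$ is symmetric and trace-free,
\[
L(S^2x\cdot Dv)=2\tr(aXS^2)=-2\tr(aXW^TW).
\]
Consequently
\begin{equation}\label{eq:second}
L\bigl[D^2v(Sx,Sx)\bigr]\ge2\tr(aXW^TW).
\end{equation}
In particular, $S=I$ gives $L(|x|^2v_{rr})\ge0$.

\step{Step 2: the largest eigenvalue.}

Now define $S$ by \eqref{eq:S}, so that $Sz=r\tau$ and $t=\tau\cdot\theta$. The function
\[
f_1(x)=\frac{|x|^2}{|Sx|^2}\,D^2v(Sx,Sx)
\]
is smooth near $z$ and touches $|x|^2\lambda_n(D^2v)$ from below at $z$. We have
\[
W^TW=\omega\otimes\omega+|\omega|^2\tau\otimes\tau,\qquad
I-S^TS=(1-t^2)I-W^TW .
\]
The last matrix is nonnegative and annihilates $z$. So at $z$ the factor $|x|^2/|Sx|^2$ has value $1$, zero gradient, and Hessian $2r^{-2}(I-S^TS)$.

Put $Y=\lambda_nI-X$. Then $Y\ge0$, $Y\tau=0$, and $Y$ commutes with $a$. By \eqref{eq:second},
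\begin{align*}
Lf_1&\ge2\tr(aXW^TW)+2\lambda_n\bigl[1-t^2-\tr(aW^TW)\bigr]\\
&=2\lambda_n(1-t^2)-2\,\omega\cdot aY\omega\\
&\ge2\lambda_n(1-t^2)-2\|a\|\,\theta\cdot Y\theta .
\end{align*}
Since $\theta\cdot Y\theta=(1+q)\lambda_n-Q$ and $(1+q)\|a\|\le1$ by \eqref{eq:norm}, we obtain
\begin{equation}\label{eq:f1}
Lf_1\ge2\|a\|Q-2\lambda_nt^2\ge2\|a\|Q-Ct^2r^{-q-1}.
\end{equation}

\step{Step 3: absorption of the last term.}

The functions $J_{ij}=x_iv_j-x_jv_i$ satisfy $LJ_{ij}=0$ by \eqref{eq:jacobi}. The Cauchy--Schwarz inequality gives
\[
L(r^{q-1}J_{ij}^2)\ge r^{q-1}\,DJ_{ij}\cdot aDJ_{ij}-Cr^{q-3}J_{ij}^2
\ge\frac{r^{q-1}}n(\partial_{e_1}J_{ij})^2-Cr^{-q-3}.
\]
Moreover $\partial_{e_1}(x\wedge Dv)=e_1\wedge(Dv-\lambda_1z)$. Since $\tau\perp e_1$, the norm of this bivector is at least
\[
|\tau\cdot(Dv-\lambda_1z)|\ge|t|\,(v_r-\lambda_1r)-|Dv-v_r\theta|
\ge\tfrac12\fa|t|r^{-q}-Cr^{-q-1}.
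\]
Here we used $\lambda_1\le0$ and \eqref{eq:v}. Hence, for some $c_1>0$,
\begin{equation}\label{eq:bernstein}
L\bigl(r^{q-1}|x\wedge Dv|^2\bigr)\ge c_1t^2r^{-q-1}-Cr^{-q-3}.
\end{equation}
Take
\[
\widetilde f=|x|^2v_{rr}+qf_1+C_0|x|^{q-1}|x\wedge Dv|^2 .
\]
For $C_0$ large, \eqref{eq:f1} and \eqref{eq:bernstein} give \eqref{eq:damping}.
\end{proof}

\subsection{The linear equation at infinity.}

Fix $\delta$ as in \eqref{eq:delta} and put $\beta=q+\delta$. Then $\delta<1$ and $\kappa=\beta(\beta+1-q)$.

\begin{proposition}\label{prop:linear}
Almost everywhere in $\{r>4R_0\}$,
\[
0\le L_0u\le Cr^{-\beta-2}.
\]
\end{proposition}

\begin{proof}
The lower bound is \eqref{eq:L0}. For the upper bound we compare $f$ on $A_R$ with
\[
\Psi=C_1r^{-\beta}+\eta\,v^{1+\delta}.
\]
By \eqref{eq:v}, $f\le Cr^{1-q}$. So $f\le\Psi$ on the inner sphere if $C_1$ is large. The same holds on the outer sphere if
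\[
\eta=\eta(R)=\frac{C\,(R/2)^{1-q}}{m(R/2)^{1+\delta}}.
\]
By \eqref{eq:first}, $\eta(R)\to0$ as $R\to\infty$ in each of the cases $q>1$, $q=1$ and $q<1$.

Suppose that $f-\Psi$ has a positive maximum at an interior point $z$. There, by \eqref{eq:v},
\[
r^2Q\ge\Psi-Cr^{-q-1}>0
\]
if $C_1$ is large. Hence $D^2v(z)\ne0$, and Lemma~\ref{lem:damping} applies. Using \eqref{eq:norm}, $Lv=0$ and $r|Dv|\le v$, we find
\begin{align*}
L(r^{-\beta})&=\beta r^{-\beta-2}\bigl[(\beta+2)\,\theta\cdot a\theta-1\bigr]\le\kappa\|a\|\,r^{-\beta-2},\\
L(v^{1+\delta})&=\delta(1+\delta)\,v^{\delta-1}\,Dv\cdot aDv\le\kappa\|a\|\,r^{-2}v^{1+\delta}.
\end{align*}
The function $\widetilde f-\Psi$ also has a local maximum at $z$, so
\[
0\ge L(\widetilde f-\Psi)\ge(2q-\kappa)\|a\|\,r^{-2}\Psi-Cr^{-q-3}
\ge\frac{2q-\kappa}{n}\,C_1r^{-\beta-2}-Cr^{-q-3}.
\]
Since $\kappa<2q$ and $\beta<q+1$, this is impossible when $C_1$ is large, independently of $R$ and $\eps$.

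Thus $r^2L_0v\le r^2Q\le f\le\Psi$ on $A_R$. Let $\eps\to0$ in the sense of distributions, and then let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
Put $h=u-\fa\Phi-\fb$ and $s=\log r$. Since $L_0\Phi=0$, Propositions~\ref{prop:first} and~\ref{prop:linear} give
\[
h=O(e^{-qs}),\qquad
r^2L_0h=h_{ss}+(q-1)h_s+\frac q{n-1}\Delta_{S^{n-1}}h=O(e^{-\beta s}).
\]
Write $h=h_0+h_1+h_*$, where $h_0$ and $h_1$ are the components of degrees $0$ and $1$ in spherical harmonics.

The characteristic roots are $0$ and $1-q$ in degree $0$, and $1$ and $-q$ in degree $1$. All of them exceed $-\beta$. Variation of constants, together with $h=O(e^{-qs})$, therefore gives
\[
h_0=O(r^{-\beta}),\qquad h_1=-\fa r^{-q}\,x_0\cdot\theta+O(r^{-\beta})
\]
for some $x_0\in\R^n$.

On the remaining harmonics $-\Delta_{S^{n-1}}\ge2n$. So the function $y(s)=\|h_*\|_{L^2(S^{n-1})}$ satisfies
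\[
y''+(q-1)y'-2qy\ge-Ce^{-\beta s}
\]
almost everywhere on $\{y>0\}$. The operator on the left maps $e^{-\beta s}$ to $(\kappa-2q)e^{-\beta s}$, and $y\to0$ as $s\to\infty$. The maximum principle gives $y\le Ce^{-\beta s}$.

Now set $\widetilde h=h+\fa r^{-q}x_0\cdot\theta$. Its $L^2$ averages on spheres are $O(r^{-\beta})$, and $L_0\widetilde h=O(r^{-\beta-2})$. The operator $L_0$ is uniformly elliptic, with smooth scale-invariant coefficients away from the origin. Interior $W^{2,p}$ estimates on dyadic annuli \cite[Chapter~9]{GT} yield
\[
|\widetilde h|+r|D\widetilde h|\le Cr^{-\beta}.
\]
Finally, $\Phi(|x-x_0|)=\Phi(r)-r^{-q}x_0\cdot\theta+O(r^{-q-1})$, and this expansion may be differentiated. The theorem follows.
\end{proof}

\section{The proof of the rigidity theorem}\label{sec:rigidity}

\noindent\textit{Proof of Theorem~\ref{thm:rigidity}.}
Divide $u$ by $c$, and translate so that the point $x_0$ of Theorem~\ref{thm:center} is the origin. Since $u\ge0$, we have $Du=\nu$ on $\partial\Omega$, where $\nu$ is the unit normal pointing into $E$.

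\step{Step 1: positivity and the gradient bound.}

The function $u$ is positive in a collar of $\partial\Omega$. Comparison with a small positive constant outside a thinner collar shows that $u>0$ in $E$.

For $x\in\partial\Omega$ we have $u(x+h)\le(1+o(1))|h|$ as $h\to0$, uniformly in $x$. Lemma~\ref{lem:comp}(ii) then gives $u(x+h)\le u(x)+(1+o(1))|h|$ for all $x\in E$. Hence $|Du|\le1$, and
\begin{equation}\label{eq:lip}
|u(x)-u(y)|\le|x-y|\qquad(x,y\in\R^n).
\end{equation}

Fix a unit vector $e$. By Lemma~\ref{lem:reflect}, \eqref{eq:R} holds for all large $\ell$. Our aim is to prove it for all $\ell\ge0$. Suppose instead that
\[
\ell_0:=\inf\{\ell':\ \text{\eqref{eq:R} holds for all }\ell\ge\ell'\}>0 .
\]
By continuity, \eqref{eq:R} holds for all $\ell\ge\ell_0$.

\step{Step 2: strict reflection on a large sphere.}

For large $R$, with $K\subset B_{R/2}$, let $\cD$ be the set of pairs $(x,y)$ such that
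\[
|x|\le R,\qquad y\in\overline E,\qquad x-y=2de\ \text{ for some }d\ge0,\qquad
\ell:=\tfrac12(x+y)\cdot e\ge\ell_0 .
\]
On $\cD$ we have $y=x^\ell$, $\ell\le R$ and $|x|^2-|y|^2=2\ell|x-y|$. In particular $\cD$ is compact, and $u(y)\le u(x)$ on $\cD$.

We claim that $R$ and $\eps>0$ can be chosen so that
\[
G(x,y):=u(y)-u(x)+\eps\ell d
\]
is nonpositive at all pairs in $\cD$ with $|x|=R$. By Theorem~\ref{thm:center}, on $\{R/2\le r\le R\}$ we have $u_r\ge\frac12\fa R^{-q}$, and the tangential gradient of $u$ is at most $CR^{-q-1-\delta}$.

Suppose first that $|y|\ge R/2$, and put $x'=|y|x/R$. Then $|x'-y|\le|x-y|$ and $R-|y|\ge\ell_0|x-y|/R$. Integrating along the sphere from $y$ to $x'$, and then radially from $x'$ to $x$, we get
\[
u(x)-u(y)\ge\bigl(\tfrac12\fa\ell_0-CR^{-\delta}\bigr)R^{-q-1}|x-y| .
\]
If $|y|<R/2$, then $u(y)\le\max_{\partial B_{R/2}}u$ because $u$ is subharmonic. Thus $u(x)-u(y)\ge\frac18\fa R^{1-q}$ for large $R$. Fix such an $R$ with $CR^{-\delta}<\frac12\fa\ell_0$. In both cases $u(x)-u(y)$ is at least a fixed positive multiple of $d$, and the claim follows.

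\step{Step 3: the two-point maximum principle.}

We prove that
\begin{equation}\label{eq:G}
G\le0\qquad\text{on }\cD .
\end{equation}
Suppose that $\max_\cD G=2\gamma>0$. For $0<\eta\le\gamma/R^2$, let $(x,y)$ maximize $G+\eta|x|^2$ on $\cD$. Then $G(x,y)\ge\gamma$. Hence $|x|<R$ by Step~2. Also $d\ge d_0:=\gamma/(\eps R)$, because $u(y)\le u(x)$.

Assume first that $y\in\partial\Omega$. Write $\nu=\nu(y)$ and put
\[
\alpha=\nu\cdot e,\qquad \mu=\eps\min\{\ell_0,d_0\},\qquad
b=|\alpha|+\mu,\qquad \xi=\nu+(b-\alpha)e .
\]
Consider the pairs $(x+s\xi,\,y+s\nu)$. Their difference is parallel to $e$, and
\[
\frac{\partial d}{\partial s}=\frac{b-\alpha}2\ge0,\qquad
\frac{\partial\ell}{\partial s}=\frac{b+\alpha}2\ge0 .
\]
So these pairs belong to $\cD$ for small $s>0$, and $\partial_s(\eps\ell d)\ge\mu b$. Furthermore,
\[
|\xi|^2=1+2\mu|\alpha|+\mu^2,\qquad\text{hence}\qquad |\xi|\le1+\mu|\alpha|+\tfrac12\mu^2 .
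\]
The Neumann condition gives $u(y+s\nu)=s+o(s)$, while \eqref{eq:lip} gives $u(x+s\xi)\le u(x)+s|\xi|$. The lower right derivative of $G$ at $s=0$ is therefore at least
\[
1-|\xi|+\mu b\ge\tfrac12\mu^2 .
\]
The number $\mu$ does not depend on $\eta$. For small $\eta$, this contradicts the maximality of $(x,y)$.

Thus $y\in E$. Then $u(x)\ge u(y)>0$, so $x\in E$ as well. Now keep $\ell$ fixed. The function
\[
z\longmapsto\bigl[u(z^\ell)+\eps\ell\,(z\cdot e-\ell)\bigr]-u(z)+\eta|z|^2
\]
has a local maximum at $x$, and the bracket is a subsolution. This contradicts Lemma~\ref{lem:comp}(i), and \eqref{eq:G} is proved.

\step{Step 4: the plane can be moved further.}

By the definition of $\ell_0$ and Lemma~\ref{lem:reflect}, there are $\ell_j\uparrow\ell_0$ and points $x_j\in K$ with
\[
x_j\cdot e>\ell_j,\qquad y_j:=x_j^{\ell_j}\in E .
\]
A subsequence converges to a pair $(x,y)\in\cD$ with $\ell=\ell_0$ and $u(x)=0$. By \eqref{eq:G}, $d=0$. So $x=y\in\partial\Omega$ and $x\cdot e=\ell_0$.

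Since $u(y_j)>0=u(x_j)$, the segment from $y_j$ to $x_j$ contains a point of $E$ where $\partial_eu<0$. By continuity of $Du$ on $\overline E$,
\begin{equation}\label{eq:sign}
\nu(x)\cdot e\le0 .
\end{equation}
If $\nu(x)=-e$, then $x+se\in\Omega$ and $x-se\in E$ for small $s>0$, which contradicts $(\mathrm R_{\ell_0})$. Hence $\nu'=\nu(x)-(\nu(x)\cdot e)e$ is nonzero. For small $s>0$ the points $x+s\nu'$ lie in $E$ and on the plane $\{z\cdot e=\ell_0\}$. Letting $d\to0$ in \eqref{eq:G} at these points gives
\[
\partial_eu(x+s\nu')\ge\tfrac12\eps\ell_0 .
\]
As $s\to0$ we obtain $\nu(x)\cdot e>0$, which contradicts \eqref{eq:sign}.

\step{Step 5: identification of the domain and the solution.}

We have shown that \eqref{eq:R} holds for every unit vector $e$ and every $\ell\ge0$. Applying this to the hyperplane that bisects two given points, we find
\[
u(y)\le u(x)\qquad\text{whenever }|y|\le|x| .
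\]
Thus $u$ is radial and nondecreasing, and $K=\{u=0\}$ is a closed ball. Call its radius $R$. Since $\partial\Omega$ is $C^1$, we have $\Omega=B_R$. By Lemma~\ref{lem:comp}, $u$ equals the multiple of $\Phi(|x|/R)$ that satisfies \eqref{eq:data}.

In the original normalization, the Neumann condition identifies this multiple as $cR$. Then \eqref{eq:data} gives $\cA=cR$ if $q\ge1$, and $\cA=cR^q$ if $q<1$.
\hfill$\Box$

\end{document}
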